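\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem*{introA}{Theorem \ref{thm:facets}}
\newtheorem*{introB}{Theorem \ref{thm:faces}}
\newtheorem*{introC}{Theorem \ref{thm:rays}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\UU}{\mathcal U}
\newcommand{\FF}{\mathcal F}
\newcommand{\R}{\mathscr R}
\newcommand{\nf}{\operatorname{Nef}}
\newcommand{\rays}{\operatorname{rays}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{\textsf{Deformations of zonotopes and\\ the faces of Coxeter submodular cones}}
\author{Claude}
\date{Autonomous unpublished manuscript}
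\maketitle

\begin{abstract}
We determine the facets of the deformation cone of every zonotope, extending the theorem of Ardila, Castillo, Eur, and Postnikov from Coxeter arrangements to all real hyperplane arrangements. For the classical root systems we also find the exact exponential growth of the numbers of faces and rays. In particular, the cone of submodular functions on $n$ elements has $(8+o(1))^{2^n}$ extremal rays, and its analogs of types $B$, $C$, and $D$ have $(8+o(1))^{3^n}$.
\end{abstract}

\section{\textsf{Introduction}}

The deformations of the permutohedron are parameterized by the cone of submodular functions. Ardila, Castillo, Eur, and Postnikov \cite{ACEP} extended this to every finite root system $\Phi$. They showed that the deformation cone of the $\Phi$-permutohedron is cut out by the \emph{$\Phi$-submodular inequalities}, proved that each inequality gives a facet, and determined which ones coincide. Their theorem suggests two problems.

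1.\ Other arrangements: A Coxeter permutohedron is a simple zonotope with a large symmetry group, and the proofs in \cite{ACEP} use both features. We may ask for the facets of the deformation cone of an arbitrary zonotope. These were found for graphic zonotopes by Padrol, Pilaud, and Poullot \cite{PPP}, and for zonotopes whose $2$-faces are parallelograms by Padrol and Poullot \cite{PP}; see also \cite{COPP}.

2.\ Other faces: The faces of the $\Phi$-submodular cone correspond to the normal fans of generalized $\Phi$-permutohedra, and its rays to the indecomposable ones. We may ask how many there are. In type $A$ the study of the rays goes back to Edmonds \cite{Edmonds}, and the faces are the structural conditional independence models of statistics \cite{Morton}.

\medskip
We solve the first problem completely, and the second to leading exponential order. Here is a summary of the results. Call a codimension $2$ flat of an arrangement \emph{thick} if it lies on at least three hyperplanes. The thick flats in a hyperplane cut it into regions, which we call \emph{tiles}.

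\begin{introA}
For any zonotope, every wall-crossing inequality gives a facet of the deformation cone. Two walls give the same facet if and only if they lie in the same tile.
\end{introA}

The proof is short. It also applies to locally finite affine arrangements in a convex domain, such as the arrangements of the affine Weyl groups.

Now let $\Phi$ be $A_{n-1}$, $B_n$, $C_n$, or $D_n$, with $n\geq4$. Put $\nu=2^n$ in type $A$ and $\nu=3^n$ otherwise. Let $\nf_\Phi$ be the $\Phi$-submodular cone modulo linear functions, let $\rays(\Phi)$ be its number of extremal rays, and let
\[
\FF_\Phi(t)=\sum_{G \text{ face of }\nf_\Phi} t^{\operatorname{codim}G}.
\]

\begin{introB}
For every $t>0$ we have
\[
\lim_{n\to\infty}\FF_\Phi(t)^{1/\nu}=\frac{1+u}{1-u},\qquad\text{where } u=\Big(\frac t{1+t}\Big)^{1/4}.
\]
In particular, generalized $\Phi$-permutohedra have $(c+o(1))^\nu$ different normal fans, where $c=(2^{1/4}+1)/(2^{1/4}-1)\approx11.57$.
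\end{introB}

\begin{introC}
We have $\rays(\Phi)\leq 8^\nu$ and $\displaystyle\lim_{n\to\infty}\rays(\Phi)^{1/\nu}=8$.
\end{introC}

In type $A$, connected matroids give rays \cite{Nguyen}, and Haiman and Yao \cite{HY} gave doubly exponential bounds on the number of rays. The best previous bounds are due to Loho, Padrol, and Poullot \cite{LPP}, who also study higher-dimensional faces. They proved that, for large $n$,
\[
(1.22\ldots)^{2^n}=656^{2^{n-5}}\leq \rays(A_{n-1})\leq n^{2^n}.
\]
Theorem \ref{thm:rays} replaces the bases $1.22\ldots$ and $n$ by $8-o(1)$ and $8$.

\medskip
Section \ref{sec:prelim} collects what we need about Coxeter submodular functions. Section \ref{sec:facets}, which is independent of the later sections, treats the facets. Section \ref{sec:faces} proves the upper bounds by counting lattice points, and the lower bound for faces by a greedy algorithm. Section \ref{sec:rays} turns the output of that algorithm into rays. Section \ref{sec:future} lists some open questions.

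\section{\textsf{Coxeter submodular functions}}\label{sec:prelim}

\subsection{\textsf{The $\Phi$-submodular cone}}

A \emph{deformation} of a polytope is a polytope whose normal fan coarsens the normal fan $\Sigma$ of the first. Taking support functions identifies the deformations with the convex functions that are linear on each cone of $\Sigma$. These form the \emph{deformation cone}, which is full-dimensional in the space of piecewise linear functions on $\Sigma$. See \cite[Section 2]{ACEP}.

Let $\Phi$ be a finite root system with Weyl group $W$, simple roots $\alpha_i$, simple reflections $s_i$, fundamental weights $\lambda_i$, and Cartan matrix $A$, so that $\alpha_i=\sum_jA_{ji}\lambda_j$. Let $\R$ be the union of the orbits $W\lambda_i$.

\begin{theorem}[{\cite[Theorem 5.2]{ACEP}}]
The deformation cone of the $\Phi$-permutohedron consists of the functions $h:\R\to\RR$ such that
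\begin{equation}\label{eq:local}
h(w\lambda_i)+h(ws_i\lambda_i)+\sum_{j\neq i}A_{ji}\,h(w\lambda_j)\geq0\qquad\text{for all $w\in W$ and all $i$.}
\end{equation}
\end{theorem}

\subsection{\textsf{The classical types}}

Let $I$ be a set of coordinates. In type $A$, the \emph{letters} of $I$ are its elements, and $\PP(I)$ is the poset of all sets of letters. In the other types each $i\in I$ has a positive letter $i$ and a negative letter $-i$, and $\PP(I)$ consists of the sets with at most one letter from each coordinate. Thus $\PP_n:=\PP([n])$ has $\nu$ elements, and $\PP(I\sqcup I')=\PP(I)\times\PP(I')$.

We write $Sa=S\cup\{a\}$ and $d_af(S)=f(Sa)-f(S)$. We regard $\PP(I)$ as a graph with edges $\{S,Sa\}$. Any two consecutive ranks induce a connected subgraph.

\begin{defi}
A \emph{square} with letters $a,b$ is a set $\sigma=\{S,Sa,Sb,Sab\}$ of four elements of $\PP(I)$. The \emph{slack} of $f:\PP(I)\to\RR$ on $\sigma$ is
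\[
\partial_\sigma f=\langle v_\sigma,f\rangle:=f(Sa)+f(Sb)-f(S)-f(Sab)=d_af(S)-d_af(Sb).
\]
This defines a vector $v_\sigma$ with four nonzero entries $\pm1$. The square is \emph{tight} for $f$ if its slack is $0$. We call $f$ \emph{locally submodular} if all slacks are nonnegative, and \emph{modular} if they all vanish; the latter means that $f(S)=c+\sum_{a\in S}c_a$. We write $f\equiv f'$ if $f-f'$ is modular.
\end{defi}

Distinct squares share at most two elements. If $f(S,S')=\varphi(S)\psi(S')$ on $\PP(I)\times\PP(I')$, and $\sigma$ is the product of an edge of $\PP(I)$ and an edge of $\PP(I')$, then
\begin{equation}\label{eq:product}
\partial_\sigma f=-\Delta\varphi\,\Delta\psi,
\end{equation}
where $\Delta$ denotes the increment along the edge.

Call a square of $\PP_n$ \emph{low} if its elements have size at most $n-2$. The set $\R$ contains the signed indicator vectors $e_S$ for $1\leq|S|\leq n-2$, taken modulo $(1,\dots,1)$ in type $A$. Write $h(S)=h(e_S)$ and $h(\emptyset)=0$. By \cite[Section 5.2]{ACEP}, the inequalities \eqref{eq:local} with $i\leq n-3$ are exactly the inequalities $\partial_\sigma h\geq0$ for the low squares $\sigma$. The next lemma lets us ignore the others when proving lower bounds.

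\begin{lem}\label{lem:complete}
If $f:\PP_n\to\RR$ is locally submodular, there is a $\Phi$-submodular function $h$ that has the same slack as $f$ on every low square, and satisfies \eqref{eq:local} strictly for $i>n-3$.
\end{lem}

\begin{proof}
Extend $h_0(e_S)=f(S)-f(\emptyset)$, for $1\leq|S|\leq n-2$, arbitrarily to $\R$. Choose $\gamma$ so that $\langle\alpha_i,\gamma\rangle$ is $0$ for $i\leq n-3$ and $1$ otherwise, and put $h_1(w\lambda_j)=\langle\lambda_j,\gamma\rangle$. For $h_1$, the left side of \eqref{eq:local} is $\langle\alpha_i,\gamma\rangle$. Take $h=h_0+Lh_1$ with $L$ large.
\end{proof}

\section{\textsf{Facets of the deformation cone of a zonotope}}\label{sec:facets}

Let $\Omega\subseteq\RR^d$ be open and convex. Let $\HH$ be a set of affine hyperplanes meeting $\Omega$ that is locally finite in $\Omega$. For each $H\in\HH$ fix an affine function $\alpha_H$ with zero set $H$.

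Consider the continuous functions $h:\Omega\to\RR$ that are affine on each chamber. If $\tau\subseteq H$ is a relatively open wall, let $h_+$ and $h_-$ be the affine functions giving $h$ on the sides of $\tau$ where $\alpha_H>0$ and $\alpha_H<0$. Then
\[
h_+-h_-=I_\tau(h)\,\alpha_H
\]
for a scalar $I_\tau(h)$, which is unchanged if we negate $\alpha_H$. Restricting to generic segments shows that $h$ is convex if and only if it satisfies all the \emph{wall-crossing inequalities} $I_\tau(h)\geq0$.

\begin{defi}
A \emph{thick flat} is a codimension $2$ affine subspace that meets $\Omega$ and lies on at least three hyperplanes of $\HH$. The \emph{tiles} of $H\in\HH$ are the regions into which $H\cap\Omega$ is cut by the thick flats contained in $H$.
\end{defi}

\begin{theorem}\label{thm:facets}
Walls in the same tile have the same wall-crossing inequality, and the resulting system, with one inequality per tile, is irredundant. In particular, for any zonotope, every wall gives a facet of the deformation cone, and the facets are in bijection with the tiles.
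\end{theorem}

\begin{proof}
Join two walls in a tile of $H$ by a generic segment. It passes from a wall $\tau$ to the next wall $\tau'$ at a point lying on exactly one other hyperplane $H'$. Four chambers meet there. Adding the four jumps of $h$ around them shows that $(I_\tau(h)-I_{\tau'}(h))\alpha_H$ is a multiple of $\alpha_{H'}$. Hence $I_\tau=I_{\tau'}$.

Now fix a tile $T$ of $H$ and a point $p$ on a wall in $T$. Choose signs so that $\alpha_{H'}(p)<0$ for all $H'\neq H$. For each thick flat $X\subset H$ choose two more hyperplanes through $X$. We can scale their equations $\beta_X,\gamma_X$ so that $\beta_X-\gamma_X=\pm\alpha_H$ and $\beta_X(p)=\gamma_X(p)<0$.

The function $\max(0,\beta_X,\gamma_X)$ is convex and affine on each chamber. Let $\tau$ be a wall of $H$. If $\tau$ is on the same side of $X$ as $T$, the function vanishes near $\tau$, so its $I_\tau$ is $0$. Otherwise it equals $\max(\beta_X,\gamma_X)$ near $\tau$, so its $I_\tau$ is $1$. Put
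\[
h_T=\sum_{H'\neq H}\max(0,\alpha_{H'})+\sum_{X\subset H\text{ thick}}\max(0,\beta_X,\gamma_X).
\]
This sum is locally finite: a term is nonzero at $x$ only if one of its hyperplanes $H'\neq H$ meets the segment $[p,x]$, and each $H'$ occurs in at most two terms.

We have $I_\tau(h_T)=0$ for $\tau\subseteq T$, and $I_\tau(h_T)\geq1$ for every other wall. Therefore $h_T-\frac12\max(0,\alpha_H)$ violates the inequality of $T$ and no other.

For the last claim, the normal fan of a zonotope is the fan of a finite linear arrangement, and the inequalities of an irredundant description of a full-dimensional polyhedral cone correspond to its facets.
\end{proof}

For a zonotope, the first paragraph is the familiar fact that opposite edges of a parallelogram stay equal under deformation, which is used extensively in \cite{PP}. The function $h_T$ is the support function of a sum of segments and triangles. By Zaslavsky's theorem \cite{Zaslavsky}, the number of facets depends only on the matroid of the zonotope.

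\begin{ex}
1.\ In a Coxeter arrangement, the wall $\{w,ws_i\}$ continues across a flat that is not thick precisely to the walls $\{ws_j,ws_js_i\}$ where $s_j\neq s_i$ commutes with $s_i$. So the tiles of type $i$ correspond to the cosets of the subgroup generated by the simple reflections commuting with $s_i$. This recovers \cite[Theorems 7.1 and 7.2]{ACEP}.

2.\ In a graphic arrangement, the thick flats in $x_i=x_j$ come from the common neighbors of $i$ and $j$. If there are $k$ of them, this hyperplane contributes $2^k$ facets, as in \cite{PPP}.
\end{ex}

\section{\textsf{Faces of the $\Phi$-submodular cone}}\label{sec:faces}

From now on $\Phi$ is classical.

\begin{theorem}\label{thm:faces}
Let $t>0$, $u=(t/(1+t))^{1/4}$, and $\kappa=(1+u)/(1-u)$. Then $\FF_\Phi(t)^{1/\nu}\to\kappa$ as $n\to\infty$.
\end{theorem}

We will use the identities $\sum_{c\geq1}u^{4c}=t$ and $\sum_{c\in\ZZ}u^{|c|}=\kappa$.

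\subsection{\textsf{The upper bounds}}

\begin{prop}\label{prop:upper}
We have $\FF_\Phi(t)\leq\kappa^\nu e^{o(\nu)}$ and $\rays(\Phi)\leq8^\nu$.
\end{prop}

\begin{proof}
First let $\Phi$ be $A_{n-1}$ or $C_n$; the cone for $B_n$ is the same as for $C_n$. Subtracting a linear function, we may assume that $h$ vanishes on the fundamental weights. This makes $\nf_\Phi$ a full-dimensional cone in $\RR^D$, where $D=\nu-n-1$. Its inequalities are given by squares and, in type $C$, by $h(S\cup\{a\})+h(S\cup\{-a\})\geq2h(S)$ for $|S|=n-1$. So their normal vectors are integral, with $\ell_1$-norm at most $4$.

For each face $G$ of codimension $k$, choose $k$ linearly independent normal vectors $v_1,\dots,v_k$ vanishing on $G$. For positive integers $c_1,\dots,c_k$, the vector $\zeta=\sum c_iv_i$ vanishes on $G$ and nowhere else on the cone. Hence $\zeta$ determines $G$, and then the $c_i$. Since $\|\zeta\|_1\leq4\sum c_i$,
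\[
\FF_\Phi(t)=\sum_G\ \sum_{c_1,\dots,c_k\geq1}u^{4\sum c_i}\leq\sum_{\zeta\in\ZZ^D}u^{\|\zeta\|_1}=\kappa^D.
\]
Now $\kappa=(1+u)^2(1+u^2)(1+t)\leq8(1+t)$ and $\rays(\Phi)\,t^{D-1}\leq\FF_\Phi(t)$. Taking $t=D$ gives $\rays(\Phi)\leq eD\,8^D\leq8^\nu$.

Finally, $\nf_{D_n}$ is the face of $\nf_{C_n}$ where the inequalities of the walls in the coordinate hyperplanes are equalities. Its codimension is $n2^{n-1}=o(\nu)$, so both bounds pass to type $D$.
\end{proof}

To prove the lower bound we reverse this argument. We show that a typical vector $\zeta$ is, apart from a few entries, a cancellation-free combination of independent normal vectors of a face.

\subsection{\textsf{A coloring of squares}}

Fix $K$ and let $m$ be large. Split $[m]$ into blocks $I_1,\dots,I_K,I'_1,\dots,I'_K$ of size $\lfloor(m-3)/(2K)\rfloor$ and a block $I_0$ of size at least $3$. Let $I=I_1\cup\dots\cup I_K$ and $I'=I'_1\cup\dots\cup I'_K$, and put
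\[
X=\PP_m=\PP(I)\times\PP(I')\times\PP(I_0).
\]
For $1\leq k\leq K$, a \emph{$k$-cube} of $\PP(I)$ is a maximal family of sets that differ only in positive letters of $I_k$. It is a Boolean lattice. In each $k$-cube with more than one element, choose one of its directions, and call its edges in that direction \emph{$k$-edges}. Do the same in $\PP(I')$, using $I'_k$. We call these choices a \emph{coloring}.

A square of $X$ has \emph{color $k$} if it is the product of a $k$-edge of $\PP(I)$, a $k$-edge of $\PP(I')$, and an element of $\PP(I_0)$. Squares of the same color are disjoint. The squares whose letters both belong to $I_0$ are the \emph{test squares}. Put $p_k=8^{K+1-k}$ for $1\leq k\leq K+1$.

\begin{lem}\label{lem:q}
For any coloring there are an integer $M>p_1$ and a function $q:X\to\ZZ$ whose slack is $4M-p_k$ on squares of color $k$, lies in $[4M,6M]$ on uncolored squares, and equals $4M$ on test squares.
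\end{lem}

\begin{proof}
For $S\in\PP(I)$ let $\ell_k(S)$ be its number of letters from $I_k$, and let $\ell_k^-(S)$ be the number of negative ones among them. Let $\psi_k(S)$ be $\ell_k(S)+\ell^-_k(S)-1$ if $S$ is the upper end of a $k$-edge, and $\ell_k(S)+\ell^-_k(S)$ otherwise. Along an edge adding a letter of $I_k$, we have $\Delta\psi_k=0$ if it is a $k$-edge, and $\Delta\psi_k\geq1$ if it is not. Define $\ell_k',\psi_k'$ on $\PP(I')$ in the same way, and put
\[
Q_k=\ell_k\ell_k'-\psi_k\ell_k'-\ell_k\psi_k'.
\]

Call two letters \emph{related} if they belong to $I_j$ and $I'_j$ for some $j\geq1$, or both belong to $I_0$. By \eqref{eq:product}, the slack of $Q_k$ on a square with letters in $I_k$ and $I'_k$ is $-1+\Delta\psi_k+\Delta\psi_k'$. This is $-1$ if the square has color $k$, and nonnegative otherwise. On all other squares with related letters the slack of $Q_k$ is $0$, since $\ell_k$ and $\ell_k'$ are constant there.

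Let $N(x)$ count the unrelated pairs of letters in $x$. Its slack is $-1$ on squares with unrelated letters and $0$ on the rest. Now take
\[
q(x)=\sum_{k=1}^Kp_kQ_k(x)-L\,N(x)-4M\binom{|x|}2,
\]
choosing first the integer $L$ and then $M$ large enough.
\end{proof}

We will study the polytope
\begin{equation}\label{eq:P}
P=\{f:X\to\RR\ \text{ locally submodular}\ :\ |f(x)-q(x)|\leq M\text{ for all }x\in X\}.
\end{equation}

\subsection{\textsf{A greedy algorithm}}

The following procedure is modeled on the greedy rule for transportation problems \cite{Hoffman}. Start with $\zeta\in\RR^X$ and perform rounds $k=1,\dots,K$. In round $k$, a square $\sigma$ of color $k$ is \emph{used} if the four entries of the current vector on $\sigma$ are nonzero and have the signs of $v_\sigma$. For each such square subtract $c_\sigma v_\sigma$, where $c_\sigma>0$ is the least of the four absolute values. The elements whose entries become zero \emph{die} in round $k$.

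Let $\UU$ be the set of used squares and $\rho$ the final vector. Then
\begin{equation}\label{eq:greedy}
\zeta=\sum_{\sigma\in\UU}c_\sigma v_\sigma+\rho,\qquad\|\zeta\|_1=4\sum_{\sigma\in\UU}c_\sigma+\|\rho\|_1.
\end{equation}
The elements in the support of $\rho$ are the \emph{survivors}. Each used square kills an element, and that element lies in no other used square of the same or a later color. Hence the $v_\sigma$ for $\sigma\in\UU$, together with the unit vectors of the survivors, form a triangular system and are linearly independent.

\begin{lem}\label{lem:survivors}
Let $0<\epsilon<1$ and $K>1024/\epsilon^4$. Let the entries of $\zeta$ be independent, with a fixed common distribution that is symmetric about $0$. For all large $m$ there is a coloring for which, with probability at least $1/2$, there are at most $\epsilon|X|$ survivors.
\end{lem}

\begin{proof}
Choose the directions of the coloring uniformly and independently, and choose $x=(S,S',S_0)\in X$ uniformly. By averaging and Markov's inequality, it suffices to show that $x$ survives with probability at most $\epsilon/2$ when $m$ is large.

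Let $S^k$ be the other end of the $k$-edge at $S$. Let $o_k(S)$ be $1$ if $S$ is the upper end and $-1$ otherwise. Starting with $T_0(S)=\{S\}$ and the empty sequence $\omega_0(S)$, define
\[
T_k(S)=T_{k-1}(S)\sqcup T_{k-1}(S^k),\qquad
\omega_k(S)=\big(o_k(S),\,\omega_{k-1}(S),\,\omega_{k-1}(S^k)\big)\in\{\pm1\}^{2^k-1}.
\]
The union is disjoint because its two parts differ in the block $I_k$. Make the same definitions for $S'$.

The entries of $\omega_K(S)$ are the signs $o_k(T)$, where $T$ is reached from $S$ along edges of decreasing colors greater than $k$. For fixed $k$, these sets $T$ lie in distinct $k$-cubes and agree with $S$ in the block $I_k$. Expose the colors from $K$ down to $1$. We see that, given $S$, the signs are independent, and $o_k(T)=1$ with probability equal to the proportion of the directions of the $k$-cube of $S$ that belong to $S$. With probability $1-o(1)$ as $m\to\infty$, these cubes are nontrivial and these proportions are $\frac12+o(1)$. So in the limit $\omega_k(S)$ and $\omega_k(S')$ are independent and uniform.

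By induction, the entry at $x$ after round $k$ is a fixed function of $\omega=\omega_k(S)$, $\omega'=\omega_k(S')$, and the entries of $\zeta$ on $T_k(S)\times T_k(S')\times\{S_0\}$. Given $x$ and the coloring, it is therefore positive with a probability $\alpha_k(\omega,\omega')$ that does not depend on $m$.

For the square $\sigma$ of color $k$ at $x$ we have $v_\sigma(x)=-o_k(S)o_k(S')$. Thus negating $\omega$, or negating $\omega'$, negates every $v_\sigma$ involved in computing the entry at $x$. Negating $\zeta$ as well then negates that entry. By the symmetry of $\zeta$, the entry is negative with probability
\begin{equation}\label{eq:sym}
\alpha_k(-\omega,\omega')=\alpha_k(\omega,-\omega').
\end{equation}
Let $a_k$ be the average of $\alpha_k$. The probability that the entry at $x$ is nonzero after round $k$ tends to $2a_k$.

Before round $k$, the four entries on $\sigma$ depend on disjoint sets of entries of $\zeta$. Write $\alpha=\alpha_{k-1}$, and use the indices $1$ and $2$ for the lower and upper ends of the two $k$-edges. The probability that $\sigma$ is used tends to
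\[
\EE\big[\alpha(-\omega_1,\omega_1')\,\alpha(\omega_1,\omega_2')\,\alpha(\omega_2,\omega_1')\,\alpha(\omega_2,-\omega_2')\big],
\]
where the four sign sequences are independent and uniform. Replace $\omega_1$ and $\omega_2'$ by their negatives and use \eqref{eq:sym}. The expectation becomes
\[
\EE\prod_{i,j\in\{1,2\}}\alpha(\omega_i,\omega_j')
=\EE_{\omega_1,\omega_2}\Big(\EE_{\omega'}\,\alpha(\omega_1,\omega')\alpha(\omega_2,\omega')\Big)^2
\geq\Big(\EE_{\omega'}\big(\EE_\omega\,\alpha(\omega,\omega')\big)^2\Big)^2\geq a_{k-1}^4
\]
by the Cauchy--Schwarz inequality. At least one of the four elements of each used square dies, so $2a_k\leq2a_{k-1}-a_{k-1}^4/4$. Summing over $k$ gives $Ka_K^4/4\leq1$. Hence $2a_K\leq(64/K)^{1/4}<\epsilon/2$.
\end{proof}

Next we construct a point of $P$ at which the used squares are tight. Fix $\eta\in\{0,1\}$, and let $s_x\in\{0,\pm1\}$ be the sign of $\zeta_x$. Put $\xi_x=\eta$ for survivors and $\xi_x=0$ if $\zeta_x=0$. Then, for $k=K,\dots,1$ and each used square $\sigma$ of color $k$, give the elements that it kills equal values $\xi_x$, chosen so that $\sum_{x\in\sigma}\xi_x=p_k$. Inductively, the other elements of $\sigma$ have values in $[0,p_{k+1}]$. Since $(p_k-3p_{k+1})/4>p_{k+1}$, we get
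\begin{equation}\label{eq:xi}
p_{k+1}<\xi_x\leq p_k\qquad\text{if $x$ dies in round $k$.}
\end{equation}
Define $f_{\zeta,\eta}(x)=q(x)+s_x(\xi_x-M)$.

\begin{lem}\label{lem:dual}
The function $f_{\zeta,\eta}$ lies in $P$, and every used square is tight for it. If $\eta=1$, no other square is tight.
\end{lem}

\begin{proof}
Write $f=f_{\zeta,\eta}$. As $0\leq\xi_x<M$, we have $|f-q|\leq M$. Also
\[
\partial_\sigma f=\partial_\sigma q+\sum_{x\in\sigma}v_\sigma(x)s_x(\xi_x-M).
\]
If $s_x\neq v_\sigma(x)$ for some $x\in\sigma$, that term is nonnegative and the others are at least $-M$. Then $\partial_\sigma f\geq M-p_1>0$.

Otherwise $\partial_\sigma f=\partial_\sigma q-4M+\sum_{x\in\sigma}\xi_x$. If $\sigma$ is uncolored, this is at least $4\eta$. If $\sigma$ is used, it is $0$. If $\sigma$ has color $k$ and is not used, then one of its elements died before round $k$, so the slack is positive by \eqref{eq:xi}.
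\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:faces}]
Only the lower bound remains. Fix $\epsilon$ and $K$ as in Lemma \ref{lem:survivors}, take $m=n$, and give $\zeta\in\ZZ^X$ the probability $\kappa^{-\nu}u^{\|\zeta\|_1}$. Fix a coloring from that lemma. By \eqref{eq:greedy}, the vector $\zeta$ is determined by $\UU$, the positive integers $c_\sigma$, and $\rho$. Summing over the $\zeta$ with at most $\epsilon\nu$ survivors gives
\[
\frac{\kappa^\nu}2\leq\sum_{\UU}t^{|\UU|}\sum_{j\leq\epsilon\nu}\binom\nu j\kappa^j\leq\Big(\frac{e\kappa}\epsilon\Big)^{\epsilon\nu}\sum_\UU t^{|\UU|},
\]
where $\UU$ ranges over the sets of used squares that occur.

By Lemmas \ref{lem:dual} and \ref{lem:complete}, for each such $\UU$ there is a face of $\nf_\Phi$ whose tight inequalities are exactly the low squares of $\UU$. Their vectors $v_\sigma$ are independent. They remain so when we delete the coordinate $\emptyset$, because each has coordinate sum $0$. So the codimension of this face is the number of low squares in $\UU$.

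The number $b$ of colored squares that are not low is at most $K$ times the number of sets of size at least $n-1$, so $b=o(\nu)$. Therefore $\sum_\UU t^{|\UU|}\leq(1+t)^b\FF_\Phi(t)$, and $\liminf\FF_\Phi(t)^{1/\nu}\geq\kappa(e\kappa/\epsilon)^{-\epsilon}$. Let $\epsilon\to0$.
\end{proof}

\section{\textsf{Extremal rays of the $\Phi$-submodular cone}}\label{sec:rays}

\begin{theorem}\label{thm:rays}
We have $\rays(\Phi)\leq8^\nu$, and $\rays(\Phi)^{1/\nu}\to8$ as $n\to\infty$.
\end{theorem}

The lower bound does not follow from Theorem \ref{thm:faces}, since many faces may share a few rays. We deduce it from two statements about the number $V(P)$ of vertices of the polytope \eqref{eq:P}.

\begin{prop}\label{prop:vertices}
Let $\epsilon$ and $K$ be as in Lemma \ref{lem:survivors}. For all large $m$ there is a coloring with $V(P)\geq\frac12\,2^{|X|}4^{(1-\epsilon)|X|}$.
\end{prop}

\begin{prop}\label{prop:transfer}
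For any fixed $m$ and coloring, $\liminf_{n\to\infty}\rays(\Phi)^{1/\nu}\geq V(P)^{1/|X|}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:rays}]
Combine these two propositions, and let $m\to\infty$ and then $\epsilon\to0$. The upper bound is in Proposition \ref{prop:upper}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vertices}]
Give $\zeta\in\RR^X$ the density $2^{-|X|}e^{-\|\zeta\|_1}$, and fix a coloring from Lemma \ref{lem:survivors}. Almost surely $\zeta$ has no zero entry, and is not in the span of fewer than $|X|$ of the vectors $v_\sigma$ and the unit vectors. In that case the used squares and the survivors number $|X|$ in total, and their triangular system has determinant $\pm1$.

The point $f=f_{\zeta,0}$ is tight on the used squares and has $|f-q|=M$ at the survivors, so it is a vertex of $P$. From $f$ we recover all $s_x$ and $\xi_x$. By \eqref{eq:xi} we then recover the round in which each element dies, and hence $\UU$ and the signs of $\rho$. Integrating over the coefficients in \eqref{eq:greedy}, we see that this vertex arises with probability at most $2^{-|X|}4^{-|\UU|}$. Since $|\UU|\geq(1-\epsilon)|X|$ with probability at least $1/2$, the bound follows.
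\end{proof}

It remains to prove Proposition \ref{prop:transfer}. Fix $X$, $q$, and $M$; all slacks of $q$ are integers in $[3M,6M]$. We will write $\PP_n=X\times Y\times Z$ and place an arbitrary vertex of $P$ on almost every \emph{fiber} $X\times\{y\}\times\{z\}$. The remaining fibers will form a rigid frame that enforces the bounds $|f-q|\leq M$. The idea of obtaining rays by stacking smaller submodular functions so that certain slopes agree appears, for two fibers, in \cite{LPP}.

We say that a square has type $XX$, $XY$, and so on, according to where its letters lie.

\subsection{\textsf{The frame}}

The first lemma pins down $q$ up to scaling and modular functions.

\begin{lem}\label{lem:anchor}
There is a finite set $E$ of coordinates such that, for $Y=\PP_r$ with $r$ large, some $\Gamma:X\times Y\to\RR$ has the following properties. Let $Y^\circ=\{y\in Y:y\not\subseteq E\}$.
\begin{enumerate}
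\item All slacks of $\Gamma$ of types $XX$ and $XY$ are nonnegative, and $\Gamma(\cdot,y)=q$ for $y\in Y^\circ$.
\item If every square of these two types that is tight for $\Gamma$ is tight for $\wt\Gamma$, then there is a scalar $\lambda$ such that $\wt\Gamma(\cdot,y)\equiv\lambda q$ for all $y\in Y^\circ$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Lambda$ be a common multiple of the slacks of $q$. For each square $\sigma=\{S,Sa,Sb,Sab\}$ of $X$, with slack $s=\partial_\sigma q$, define functions of $x\in X$ by
\[
\gamma_i=q+(\Lambda-is)|x|,\qquad
\varphi_i=\gamma_{i-1}-s\,|x\setminus\{a\}|,\qquad
\psi_i=\gamma_{i-1}-\tfrac s2|x|-\tfrac s4v_\sigma.
\]
Here $0\leq i\leq\Lambda/s$ for $\gamma_i$, and $1\leq i\leq\Lambda/s$ for the others. These functions are locally submodular. Indeed, $\partial_\sigma\psi_i=0$, and the other slacks of $\psi_i$ are at least $3M-s/2\geq0$.

Order them as a chain of diamonds, with $\gamma_{i-1}<\varphi_i<\gamma_i$ and $\gamma_{i-1}<\psi_i<\gamma_i$. The increment along each edge of $X$ weakly decreases as we go up. Take the disjoint union of these posets over all $\sigma$, identify their bottom elements $\bot=q+\Lambda|x|$, and identify their top elements $\top=q$. The result is a lattice $E$.

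Regard the elements of $E$ as positive letters of $Y$. Let $\pi(y)$ be the join of $y$ if $y\subseteq E$, and $\top$ otherwise. The map $\pi$ is increasing, so $\Gamma(\cdot,y)=\pi(y)$ satisfies 1.

To prove 2, write $\wt\chi=\wt\Gamma(\cdot,\{\chi\})$ for $\chi\in E$. Suppose that $\chi<\chi'$ have the same increment along some edge of $X$. Then so do $\wt\chi$ and $\wt\chi'$, by the two tight squares over the path $\{\chi\},\{\chi,\chi'\},\{\chi'\}$. Consequently, the following equalities remain true with tildes:
\[
d_a\gamma_{i-1}=d_a\varphi_i,\qquad d_b\varphi_i=d_b\gamma_i,\qquad
d_a\gamma_i(S)=d_a\psi_i(S)=d_a\psi_i(Sb)=d_a\gamma_{i-1}(Sb).
\]
The first two show that $\partial_\sigma\wt\gamma_i=\partial_\sigma\wt\top$ for all $i$. As this holds for every $\sigma$, the function $\wt\bot-\wt\top$ is modular; let $c_a$ be its coefficient at the letter $a$. The third shows that $d_a\wt\gamma_{i-1}(S)-d_a\wt\gamma_i(S)=\partial_\sigma\wt\top$. Summing over $i$ gives
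\[
c_a=\Lambda\,\partial_\sigma\wt\top/\partial_\sigma q.
\]
Since $\psi_i$ is symmetric in $a$ and $b$, the same formula holds for $c_b$. Any two letters on different coordinates occur together in a square, so all the $c_a$ are equal. Hence $\wt\top\equiv\lambda q$ for some $\lambda$.

Finally, $\pi^{-1}(\top)$ is an upper set containing the top two ranks of $Y$, so it is connected. It contains $\{\top\}$ and $Y^\circ$, and all squares of type $XY$ over its edges are tight. This proves 2.
\end{proof}

The second lemma provides sparse connected sets that touch almost every element. They will carry copies of $q$.

\begin{lem}\label{lem:stairs}
Let $0<\delta<1$ and $k\geq1$. For all large $r$ there is a weakly increasing function $\theta:Y=\PP_r\to\frac12\ZZ_{\geq0}$ with the following properties, where $J=\lfloor r/2\rfloor$.
\begin{enumerate}
\item $\theta(y)=0$ if $|y|\leq r/4$, and $\theta(y)>J$ if $|y|>r-2$.
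\item The set $R_j=\theta^{-1}(j)$ is connected for $j=0,\dots,J$.
\item Along an edge, $\theta$ grows by at least half the number of endpoints where it is not an integer.
\item For $1\leq j\leq J$, let $Y_j$ consist of the $y$ with $\theta(y)=j-\frac12$ that have neighbors in both $R_{j-1}$ and $R_j$. Then $|Y_j|\geq k$, and $|Y_2\cup\dots\cup Y_J|\geq(1-\delta)|Y|$.
\end{enumerate}
\end{lem}

\begin{proof}
Given two disjoint sets, call an element \emph{good} if it lies in neither, and has an upper and a lower neighbor in each. Place the elements of $\PP_l$ independently in $D_0$, in $D_1$, or in neither, with probabilities $\delta/8$, $\delta/8$, and $1-\delta/4$. Almost all elements have at least $l/4$ upper and $l/4$ lower neighbors. So for large $l$, some choice makes a proportion at least $1-\delta/3$ of $\PP_l$ good.

Take distinct $w_0,w_1\in\PP_l$ and put
\[
G_i=\big(D_i\times(\PP_l\setminus\{w_{1-i}\})\big)\cup\big(\PP_l\times\{w_i\}\big)\subseteq\PP_{2l}\qquad(i=0,1).
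\]
These sets are disjoint. They are connected, because $\PP_l$ stays connected when one element is removed. If $S$ is good for $D_0,D_1$ and $T\neq w_0,w_1$, then $(S,T)$ is good for $G_0,G_1$. Fix $l$ so that a proportion at least $1-\delta/2$ of $\PP_{2l}$ is good.

Write $y=(y',y'')\in\PP_{2l}\times\PP_{r-2l}$. If $y'\in G_i$, let $\theta_0(y)$ be the one of $|y|-1$ and $|y|$ that has the parity of $i$. Otherwise let $\theta_0(y)=|y|-\frac12$. Put $j_0=\lfloor r/4\rfloor$ and $\theta=\max(\theta_0-j_0,0)$. Monotonicity and properties 1 and 3 follow from $|y|-1\leq\theta_0(y)\leq|y|$.

The set $R_0$ is a lower set, so it is connected. For $1\leq j\leq J$, the set $R_j$ consists of the $y$ of size $j+j_0$ or $j+j_0+1$ with $y'\in G_i$, where $i$ has the parity of $j+j_0$. For fixed $y'$, these form two consecutive ranks of $\PP_{r-2l}$, which are connected. The pieces for adjacent values of $y'$ are joined by an edge. This proves 2.

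Lastly, $Y_j$ contains every $y$ of size $j+j_0$ with $y'$ good, and there are at least $r-2l$ of these. Almost all $y$ have size $(\frac12+o(1))r$ in type $A$, and $(\frac23+o(1))r$ in the other types. This proves 4.
\end{proof}

\subsection{\textsf{From vertices to rays}}

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
Write $\PP_n=X\times Y\times Z$, dividing the last $n-m$ coordinates as evenly as possible between $Y$ and $Z$. Fix $\delta$ and let $n$ be large. Apply Lemma \ref{lem:anchor} to $Y$. Apply Lemma \ref{lem:stairs} to both $Y$ and $Z$, with $k$ larger than the number of letters plus the number of squares of $X$. On $Z$ we use the notation $\theta$, $R'_i$, $Z_i$, and $J'$.

\medskip
\noindent\emph{Step 1: The construction.}
For each $1\leq j\leq J$ choose distinct elements $y_{j,a}\in Y_j$, one for each letter $a$ of $X$. For each letter $b$ of $X$, let $\theta_b$ agree with $\theta$, except that
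\[
\theta_b(y_{j,a})=j-1\ \text{ if }b=a,\qquad\theta_b(y_{j,a})=j\ \text{ if }b\neq a.
\]
Call the remaining elements of $Y_2\cup\dots\cup Y_J$ \emph{ordinary}. By Lemma \ref{lem:stairs}.3, along any edge each of $\theta$ and $\theta_b$ grows by at least half the number of ordinary endpoints. Do the same in $Z$, using elements $z_{i,a}$.

For $i,j\geq2$, the \emph{cell} $(j,i)$ is the set of pairs of ordinary elements in $Y_j\times Z_i$. In each cell, reserve one pair $(y,z)$ for each test square $\sigma$, and put $g(\cdot,y,z)=-Mv_\sigma$. Note that $q-Mv_\sigma$ lies in $P$ and is tight on $\sigma$. At every other pair of each cell, choose $g(\cdot,y,z)$ freely so that $q+g(\cdot,y,z)$ is a vertex of $P$. Outside the cells put $g=0$.

Only $O(n)$ elements of $Y$ and $Z$, and $O(n^2)$ pairs, were set aside. So the number of choices of $g$ is at least
\begin{equation}\label{eq:choices}
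V(P)^{((1-\delta)^2-o(1))\,\nu/|X|}.
\end{equation}

Let $\beta(s,s')=s\min(s',1)+s'\min(s,1)$. This vanishes if $s=0$ or $s'=0$, and equals $s+s'$ if $s,s'\geq1$. With $L$ large, define
\[
F(x,y,z)=\Gamma(x,y)+g(x,y,z)-4M\theta(y)\theta(z)-4M\sum_{a\in x}\beta\big(\theta_a(y),\theta_a(z)\big)-L\big(|y|^2+|z|^2\big).
\]
Every $y$ with $\theta(y)>0$ has size greater than a quarter of the number of coordinates of $Y$. Hence it lies in $Y^\circ$, and so do its neighbors.

\medskip
\noindent\emph{Step 2: $F$ is locally submodular.}
We check each type of square.

$\bullet$ Type $XX$: Up to a modular function, each fiber of $F$ is a fiber of $\Gamma$ or a point of $P$.

$\bullet$ Types $XY$ and $XZ$: The terms other than $g$ contribute nonnegatively. Suppose that $e\geq1$ of the two fibers lie in cells. Then $g$ contributes at least $-2Me$. In the relevant term $\beta$, the fixed argument exceeds $1$ and the other grows by at least $e/2$, so this term contributes at least $2Me$.

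$\bullet$ Type $YZ$: By \eqref{eq:product}, the terms with $\beta$ contribute nonnegatively. If $e$ of the four fibers lie in cells, then $g$ contributes at least $-Me$, while $-4M\theta(y)\theta(z)$ contributes at least $Me$.

$\bullet$ Types $YY$ and $ZZ$: These slacks are positive for large $L$.

\medskip
In Steps 3 and 4, let $\wt F$ be any function on the sets of size at most $n-2$ that is tight on every low square that is tight for $F$. All squares used below are low by Lemma \ref{lem:stairs}.1, since each of their elements has $\theta(y)\leq J$ or $\theta(z)\leq J'$.

\medskip
\noindent\emph{Step 3: The frame is rigid.}
We claim that for some $\lambda$,
\begin{equation}\label{eq:frame}
\wt F(\cdot,y,z)\equiv\lambda q\quad\text{if $y\in Y^\circ$, and either }y\in R_0\cup\dots\cup R_J\text{ or }z\in R'_0\cup\dots\cup R'_{J'}.
\end{equation}
Since $F(x,y,\emptyset)=\Gamma(x,y)-L|y|^2$, Lemma \ref{lem:anchor} gives $\lambda$ and proves the claim for $z=\emptyset$.

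Fix $y\in Y^\circ$ and a square $\sigma$ of $X$ with letters $a,b$. Let $z$ move through the sets $R'_i$ and the elements $z_{i,a}$; here $g=0$. If $\theta_a$ is constant along an edge, then $d_aF$ is the same on the two fibers. Hence so is $d_a\wt F$, and so is $\partial_\sigma\wt F$. The same conclusion holds if $\theta_b$ is constant. Now $\theta_a$ is constant on the connected set $R'_i$ and along an edge from $R'_{i-1}$ to $z_{i,a}$, while $\theta_b$ is constant along an edge from $z_{i,a}$ to $R'_i$. This proves \eqref{eq:frame} when $z$ lies in some $R'_i$.

If $y\in R_0\cap Y^\circ$, every square of type $XZ$ over $y$ is tight for $F$, so \eqref{eq:frame} holds for all $z$. Now fix $z$ and repeat the previous paragraph in $Y$, starting from a neighbor of $y_{1,a}$ in $R_0$. This proves \eqref{eq:frame} when $y$ lies in some $R_j$.

\medskip
\noindent\emph{Step 4: The cells are rigid.}
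For each pair $(y,z)$ in the cell $(j,i)$, fix neighbors $y_-\in R_{j-1}$, $y_+\in R_j$ of $y$ and $z_-\in R'_{i-1}$, $z_+\in R'_i$ of $z$, independently of the choice of $g$. For $x\in X$, let $s_{\pm\pm}(x)$ be the slack of $\wt F$ on the square $\{x\}\times\{y,y_\pm\}\times\{z,z_\pm\}$. Suppressing $x$, we have
\begin{align*}
s_{-+}+s_{+-}+s_{--}+s_{++}&=\wt F(y_-,z_+)+\wt F(y_+,z_-)-\wt F(y_-,z_-)-\wt F(y_+,z_+)=:\mu,\\
s_{-+}+s_{+-}-s_{--}-s_{++}&=4\wt F(y,z)-2\sum_\pm\big(\wt F(y_\pm,z)+\wt F(y,z_\pm)\big)+\sum_{\pm,\pm}\wt F(y_\pm,z_\pm)=:4\wt g.
\end{align*}
By \eqref{eq:frame}, the function $\mu$ is modular, and $\wt F(\cdot,y,z)\equiv\lambda q+\wt g$.

The function $\mu$ depends only on the cell. Indeed, the squares formed by an edge inside $R_{j-1}$ or $R_j$ and an edge of the path $z_-,z,z_+$ are tight for $F$. So moving $y_\pm$ within these connected sets does not change the four-term expression for $\mu$. The same holds for $z_\pm$.

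Write $g(x)=g(x,y,z)$. For $F$, the slacks on the squares $--$ and $++$ are $M-g(x)$, and the other two are $M+g(x)$. It follows that
\begin{equation}\label{eq:pin}
\wt g(x)=\pm\mu(x)/4\qquad\text{whenever }g(x)=\pm M.
\end{equation}
Apply this to the pair reserved for a test square $\sigma$. There $\sigma$ is tight, so
\[
0=\lambda\,\partial_\sigma q+\partial_\sigma\wt g=4\lambda M-\tfrac14\sum_{x\in\sigma}\mu(x).
\]
Thus $\mu$ has average $4\lambda M$ on every test square. Since $|I_0|\geq3$, for each letter $a$ there are two test squares that differ by adding $a$ to all four elements. So the modular function $\mu$ is the constant $4\lambda M$.

Now let $(y,z)$ be an unreserved pair. By \eqref{eq:pin}, the function $\wt g-\lambda g$ vanishes wherever $|g|=M$. It also has slack zero on every square that is tight for $q+g$, because $\wt g-\lambda g\equiv\wt F(\cdot,y,z)-\lambda(q+g)$. Since $q+g$ is a vertex of $P$, we conclude that
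\begin{equation}\label{eq:recover}
\wt g=\lambda g.
\end{equation}

\medskip
\noindent\emph{Step 5: Counting.}
Apply Lemma \ref{lem:complete} to $F$, and write the resulting element of $\nf_\Phi$ as a sum of generators of extremal rays. Each summand is tight wherever the sum is, so Steps 3 and 4 apply to it. The scalars $\lambda$ of the summands add up to $1$. Choose a summand with $\lambda>0$.

Both $\lambda$ and the values of $\wt g$ are linear combinations of slacks on low squares, with coefficients that do not depend on $g$. So the ratio $\wt g/\lambda$ depends only on the chosen ray, and by \eqref{eq:recover} it equals $g$ at every unreserved pair. Different choices of $g$ therefore give different rays. The proposition follows from \eqref{eq:choices} by letting $\delta\to0$.
\end{proof}

\section{\textsf{Further questions and future directions}}\label{sec:future}

\begin{enumerate}
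\item Our lower bounds pass through several limits and give no useful error term. What is the order of $3\nu-\log_2\rays(\Phi)$? The known values are far from the limit: $\rays(A_4)=117978$, and the computation of $\rays(A_5)$ appears to be out of reach \cite{CC}.

\item The rays of Section \ref{sec:rays} account for the exponential growth rate, but they may be a vanishing proportion of all rays. What does a uniformly random indecomposable generalized permutohedron look like?

\item Theorem \ref{thm:facets} gives the facets for every Coxeter graphic zonotope, but not the dimension of the cone. In type $A$ the dimension is given by counting cliques \cite{PPP}. What replaces the cliques in the other types?
\end{enumerate}

\begin{thebibliography}{99}
\footnotesize

\bibitem{ACEP} F.~Ardila, F.~Castillo, C.~Eur, and A.~Postnikov. Coxeter submodular functions and deformations of Coxeter permutahedra. \emph{Adv. Math.} 365 (2020), 107039. arXiv:1904.11029.

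\bibitem{CC} E.~P.~Csirmaz and L.~Csirmaz. Attempting the impossible: enumerating extremal submodular functions for $n=6$. arXiv:2410.15502.

\bibitem{COPP} J.~Curtis, G.~O'Brien, A.~Padrol, and G.~Poullot. Deformation cones of 2-cubical combinatorial zonotopes. arXiv:2610.13441.

\bibitem{Edmonds} J.~Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and their Applications}, Gordon and Breach, 1970, 69--87.

\bibitem{HY} M.~Haiman and Y.~Yao. Irreducibility of generalized permutohedra, supermodular functions, and balanced multisets. arXiv:2303.05751.

\bibitem{Hoffman} A.~J.~Hoffman. On simple linear programming problems. In \emph{Convexity}, Proc. Sympos. Pure Math. 7, Amer. Math. Soc., 1963, 317--327.

\bibitem{LPP} G.~Loho, A.~Padrol, and G.~Poullot. Many rays of the submodular cone. arXiv:2510.03177.

\bibitem{Morton} J.~Morton, L.~Pachter, A.~Shiu, B.~Sturmfels, and O.~Wienand. Convex rank tests and semigraphoids. \emph{SIAM J. Discrete Math.} 23 (2009), 1117--1134.

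\bibitem{Nguyen} H.~Q.~Nguyen. Semimodular functions and combinatorial geometries. \emph{Trans. Amer. Math. Soc.} 238 (1978), 355--383.

\bibitem{PPP} A.~Padrol, V.~Pilaud, and G.~Poullot. Deformed graphical zonotopes. arXiv:2111.12422.

\bibitem{PP} A.~Padrol and G.~Poullot. The graph of implicit edge dependencies for indecomposability and beyond. arXiv:2512.05307.

\bibitem{Zaslavsky} T.~Zaslavsky. Facing up to arrangements: face-count formulas for partitions of space by hyperplanes. \emph{Mem. Amer. Math. Soc.} 154 (1975).

\end{thebibliography}

\end{document}
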